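\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs,geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\newcommand{\FF}{\mathbf{F}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{Lattices in compactly generated amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A locally compact group has \textbf{property (M)} if its closed subgroups of finite covolume are all cocompact. Mostow proved this for solvable Lie groups. Bader, Caprace, Gelander and Mozes proved it for amenable linear groups and for compactly generated nilpotent-by-nilpotent groups, and found a metabelian counterexample that is not compactly generated. We prove that every compactly generated solvable locally compact group has property (M). More generally, among compactly generated amenable groups, the property passes from $G/N$ to $G$ whenever $N$ is solvable. On the other hand, we construct a compactly generated amenable group with a non-uniform lattice. This lattice is moreover finitely generated and elementary amenable.
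\end{abstract}

AMS Mathematics Subject Classification: 22E40, 22D05, 20B15, 43A07.

Keywords: lattices, solvable groups, amenable groups, compact generation.

\tableofcontents

\section{Introduction}

A closed subgroup $H$ of a locally compact group $G$ is \textbf{cofinite} if there is a $G$-invariant Radon probability measure on $G/H$, and \textbf{cocompact} if $G/H$ is compact. When $G$ is amenable, cocompact subgroups are cofinite. We are concerned with the converse, the model for which goes back to Mostow \cite{Mos}.

\begin{thm}[Mostow]
In a solvable Lie group, every cofinite subgroup is cocompact.
\end{thm}

Following Bader, Caprace, Gelander and Mozes \cite{BCGM}, a locally compact group satisfying this conclusion is said to have \textbf{property (M)}. Those authors established (M) for finite direct products of amenable groups that are \textbf{linear}, i.e.\ admit a faithful continuous finite-dimensional representation over a locally compact field \cite[Theorem~1.7]{BCGM}. They also showed that the metabelian group $(\bigoplus_n \FF_{q_n})\rtimes \prod_n \FF_{q_n}^*$ has non-uniform lattices as soon as $\sum_n 1/q_n<\infty$ \cite[Theorem~1.11]{BCGM}.

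That example is not compactly generated. For compactly generated groups the results of \cite{BCGM} are all positive: (M) holds if the group is nilpotent-by-nilpotent \cite[Theorem~1.12]{BCGM}, metabelian-by-compact, or solvable and Noetherian. This leaves the following case of \cite[Question~1.2]{BCGM}, which to our knowledge was open even for solvable groups of derived length three.

\begin{ques}\label{q:main}
Does every compactly generated solvable locally compact group have property (M)? Does every compactly generated amenable one?
\end{ques}

We answer both parts. The first answer is positive.

\begin{thm}\label{t:solvable}
Every compactly generated solvable locally compact group has property (M).
\end{thm}

This is the case $N=G$ of a relative statement. Its hypothesis on the identity component $G^\circ$ holds, for instance, if $G$ is amenable or totally disconnected.

\begin{thm}\label{t:relative}
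Let $G$ be a compactly generated locally compact group with $G^\circ$ amenable, and let $N$ be a closed solvable normal subgroup. A cofinite subgroup $H\le G$ is cocompact if and only if $\overline{HN}$ is cocompact.

In particular, if $G/N$ has property (M), then so does $G$.
\end{thm}

Combining this with the theorem on linear groups quoted above, we obtain a class of groups with (M) that contains the compactly generated members of all the classes just listed.

\begin{cor}\label{c:series}
Let $G$ be a compactly generated locally compact group with closed normal subgroups $\{1\}=N_0\le N_1\le\dots\le N_n$ such that each $N_{i}/N_{i-1}$ is abelian or compact. If $G/N_n$ is discrete, or is a finite direct product of amenable linear groups, then $G$ has property (M).
\end{cor}

It is natural to ask whether a discrete factor may also occur at the bottom of the series. It may not, and the second part of Question~\ref{q:main} has a negative answer.

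\begin{thm}\label{t:example}
There is a compactly generated, second countable, totally disconnected, amenable locally compact group $G$ containing a finitely generated non-uniform lattice $\Gamma$.

More precisely, $G=D\rtimes R$, where $D$ is discrete and locally finite and $R$ is metabelian. The lattice $\Gamma$ is \{locally finite\}-by-$\ZZ$, and $G$ also contains a uniform lattice.
\end{thm}

By \cite[Propositions~1.8 and~1.9]{BCGM}, the action of $G$ on $G/\Gamma$ is then strongly ergodic and has no spectral gap. So these two properties differ already for compactly generated amenable groups. We do not know whether an amenable group without (M) can be compactly presented.

\medskip
Let us describe the proof of Theorem~\ref{t:relative}. The connected part is handled by a result of Benoist and Quint, which we use in the form given in \cite[Theorem~1.4]{BCGM}.

\begin{thm}[{\cite[Proposition~3.4]{BQ}}]\label{t:BQ}
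A cofinite subgroup $H$ of an amenable locally compact group $G$ is cocompact in $\overline{HG^\circ}$.
\end{thm}

In the totally disconnected case, we exhaust $G/H$ by compact orbits of open subgroups and show that their measures cannot increase by arbitrarily small steps. This strategy comes from \cite[Proposition~5.12]{BCGM}, where the successive open subgroups have bounded index in one another. No such bound is available here. Its place is taken by the following fact on finite groups. For an integer $b\ge2$, let $\CC_b$ be the class of finite groups whose composition factors all have order at most $b$.

\begin{prop}\label{p:gap}
For every $b\ge2$ there is $\varepsilon>0$ with the following property. Let $F\in\CC_b$ act on a finite set $\Omega$, and assume that some solvable normal subgroup of $F$ is transitive. If a subgroup $P\le F$ has an orbit of size greater than $(1-\varepsilon)|\Omega|$, then $P$ is transitive.
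\end{prop}

The example $\FF_q^*\le \FF_q\rtimes\FF_q^*$ shows that $\varepsilon$ must depend on $b$. Compact generation enters in two ways. It provides a bound $b$ for a compact open subgroup, after which Proposition~\ref{p:gap} deals with any finite set of primes. It then disposes of all remaining primes at once, through a fixed point argument.

For non-solvable $F$, the proof of Proposition~\ref{p:gap} uses the solvability of the outer automorphism groups of finite simple groups, which rests on their classification. Theorems~\ref{t:solvable} and~\ref{t:example} do not depend on the classification.

\section{Large orbits and transitivity}

This section is devoted to Proposition~\ref{p:gap}. Fix $b\geq 2$. Here and in Sections~\ref{s:aux} and~\ref{s:positive}, $\pi$ denotes the set of primes $\le b$. A \textbf{$\pi$-number} is a positive integer whose prime factors lie in $\pi$. The class $\CC_b$ is closed under subgroups, quotients and extensions.

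\subsection{Quasi-primitive linear groups}

A module is \textbf{homogeneous} if it is a direct sum of isomorphic simple modules. The next lemma combines an elementary divisibility estimate with the classical analysis of primitive linear groups due to Suprunenko; compare \cite[Chapter~I]{MW}.

\begin{lem}\label{l:primitive}
There is $n_0=n_0(b)$ with the following property. Let $r\le b$ be a prime, $V=\FF_r^d$ with $d\geq1$, and $P\le\GL(V)$ a group in $\CC_b$. Suppose that $V$ is homogeneous under every normal subgroup of $P$, and that $|P|\ge|V|/2$. Then $|V|\le n_0$.
\end{lem}

\begin{proof}
Let $Z$ be maximal among the abelian normal subgroups of $P$. By homogeneity, the algebra $k$ spanned by $Z$ in $\mathrm{End}(V)$ is a field, of order $r^e$ with $e\le d$. Thus $Z$ is cyclic and $|Z|$ is a $\pi$-number dividing $r^e-1$. For a prime $p\ne r$, the $p$-adic valuation satisfies
$$v_p(r^e-1)\le v_p(r^{2(p-1)e}-1)=v_p(r^{2(p-1)}-1)+v_p(e).$$
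Hence $|Z|\le c\,d$, with $c$ depending only on $b$. Set $Q=C_P(Z)$, so that $[P:Q]\le|Z|$. By maximality, every abelian characteristic subgroup of $Q$ lies in $Z$.

Let $J$ be the Fitting subgroup of $Q$. Its center is $Z$. If $J$ had nilpotency class $s\ge3$, the term $\gamma_{s-1}(J)$ of its lower central series would be abelian, hence central, which is absurd. So $[J,J]\le Z\le k^*$. Each $x\in J$ is therefore an eigenvector for the conjugation action of $J$ on $\mathrm{End}_k(V)$, and elements in distinct cosets of $Z$ afford distinct characters. It follows that $[J:Z]\le d^2$.

Let $E$ be the product of the components of $Q$, say $m$ in number. Since $V$ is homogeneous under $E$, the simple summands of $V\otimes\overline{\FF}_r$ under $E$ are Galois conjugate, and so each is faithful. Such a summand is a tensor product of $m$ modules of dimension at least $2$. Thus $2^m\le d$ and $|E/Z(E)|\le b^{\log_2d}$.

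The generalized Fitting subgroup $JE$ of $Q$ thus has order at most $f=c\,d^3b^{\log_2d}$. It contains its centralizer in $Q$ \cite[(31.13)]{Asch} and is generated by at most $\log_2f$ elements. So $|P|\le c\,d\,f^{1+\log_2f}$. The logarithm of this bound is $O((\log 2d)^2)$, whereas $|P|\ge2^{d-1}$. Therefore $d$ is bounded in terms of $b$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:gap}}

Enlarge $n_0$ so that $n_0\ge2\cdot b!$, and set $\varepsilon=1/n_0$. Consider a counterexample with $|\Omega|$ minimal, and let $\mathcal O$ be the large orbit of $P$. Clearly $|\Omega|>n_0$. We may assume that $F$ acts faithfully.

\medskip\noindent\emph{Step 1: reduction to an affine action.}
Suppose that $F$ preserves a non-trivial block system. By minimality, $P$ is transitive on the blocks. Each block $B$ then meets $\mathcal O$ in an orbit of $\Stab_P(B)$ of relative size $|\mathcal O|/|\Omega|$. The stabilizer of $B$ in the transitive solvable normal subgroup is transitive on $B$. Minimality applies again and shows that $\Stab_P(B)$ is transitive on $B$. Hence $P$ is transitive, a contradiction.

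So $F$ is primitive. It has a regular normal subgroup $V\cong\FF_r^d$, with $r\le b$ prime, and $\Omega$ is an affine space over $V$. The same reasoning applies to $VP$ in place of $F$, so $V$ is a simple $P$-module. Since $P$ is intransitive, the submodule $P\cap V$ is trivial. Thus $P$ acts faithfully on $V$.

\medskip\noindent\emph{Step 2: product decompositions.}
Suppose that $V=V_1\oplus\dots\oplus V_k$ with $k\ge2$, the summands being permuted transitively by $P$. Then $\Omega=\prod_i\Omega_i$, where $\Omega_i=\Omega/\bigoplus_{j\ne i}V_j$. We claim that the stabilizer $P_i$ of $V_i$ in $P$ is transitive on $\Omega_i$.

Let $\Theta\subset\bigsqcup_i\Omega_i$ be the $P$-orbit of a coordinate of some point of $\mathcal O$. Then $\Theta\cap\Omega_i$ is a $P_i$-orbit, whose relative size $\theta$ in $\Omega_i$ is independent of $i$. Suppose that $\theta<1$. All points of $\mathcal O$ have the same number $j\ge1$ of coordinates in $\Theta$, so that
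$$\beta_j:=\binom kj\theta^j(1-\theta)^{k-j}>1-\varepsilon.$$
If $j<k$, then $\beta_{j-1}\beta_{j+1}\ge\beta_j^2/4$. This gives $\beta_{j-1}+\beta_{j+1}\ge\beta_j$ and $\beta_j\le1/2$, which is impossible. Hence $j=k$ and $\theta>1-\varepsilon$. Minimality, applied to the action of $VP_1$ on $\Omega_1$, gives $\theta=1$. The claim follows.

\medskip\noindent\emph{Step 3: $P$ has no fixed point in $\Omega$.}
Otherwise no decomposition as in Step 2 can exist. By Clifford's theorem, $V$ is then homogeneous under every normal subgroup of $P$. Since $|P|\ge|\mathcal O|>|V|/2$, Lemma~\ref{l:primitive} contradicts $|\Omega|>n_0$.

\medskip
Let $N$ be a minimal normal subgroup of $P$. As $V$ is simple and faithful, $C_V(N)=0$. So $N$ is not an $r$-group, and it fixes at most one point of $\Omega$. Such a point would be fixed by $P$, so there is none. By averaging, $r$ must divide $|N|$. Thus $N$ is non-abelian. (For solvable groups, the proof ends here.) Write $N=T_1\times\dots\times T_k$, where the $T_i$ are simple and permuted transitively by $P$.

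The next step is a form of a reduction for first cohomology due to Aschbacher and Scott \cite{AS}.

\medskip\noindent\emph{Step 4: we have $V=\bigoplus_iV_i$ with $V_i=[V,T_i]$. Moreover $T_j$ acts trivially on $\Omega_i$ for $j\ne i$, and $C_P(T_i)$ induces an $r$-group on $\Omega_i$.}

The $N$-module $V$ is semisimple without trivial summand. Hence $N$ has no fixed point in $\Omega/V'$ for some submodule $V'$ with $V/V'$ simple. Some factor, say $T=T_1$, acts non-trivially on $V/V'$, and then $C_V(T)\le V'$. Therefore $N$ has no fixed point in $\Omega_1:=\Omega/C_V(T)$. This is an affine space over $V_1=[V,T]$, and $V_1$ has no trivial $T$-composition factor.

Any two non-empty $T$-invariant affine subspaces of $\Omega_1$ meet. Indeed, modulo the sum of their directions they become fixed points, whose difference is a fixed vector. So there is a smallest such subspace $X$. It is invariant under the normalizer $N_P(T)$, which contains $N$. Its direction $W\le V_1$ is thus non-zero.

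If $c\in C_P(T)$ has order prime to $r$, then its fixed points in $\Omega_1$ form a non-empty $T$-invariant affine subspace. So $c$ fixes $X$ pointwise. Each $T_j$ with $j\ne1$ is generated by such elements, and hence fixes $X$ pointwise.

Consider the $k$ translates of $W$ under $P$. The group $T_i$ has no non-zero fixed vector in the $i$th translate and centralizes the others. Their sum is thus direct, and it equals $V$ by simplicity. It follows that $W=V_1$, that $C_V(T)=\bigoplus_{j\neq1}V_j$, and that $X=\Omega_1$. This proves Step 4.

\medskip\noindent\emph{Step 5: conclusion.}
If $k=1$, then $C_P(N)$ is a normal $r$-subgroup of $P$, hence trivial. Thus $|V|<2|P|\le2|\Aut(N)|\le n_0$, a contradiction.

Let $k\ge2$. By Step 2, $P_i=N_P(T_i)$ is transitive on $\Omega_i$, so all $T_i$-orbits in $\Omega_i$ have the same size. Let $\bar\Omega_i$ be the set of these orbits, and $\bar P_i$ the group induced on it by $P_i$. The quotient $P_i/T_iC_P(T_i)$ embeds in $\Out(T_i)$, which is solvable \cite[Theorem~7.1.1]{GLS}. By Step 4, $\bar P_i$ is therefore solvable.

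The set of $N$-orbits in $\Omega$ is $\bar\Omega=\prod_i\bar\Omega_i$. On this set $P$ normalizes the transitive solvable group $\prod_i\bar P_i$, and together they generate a group in $\CC_b$. The image of $\mathcal O$ in $\bar\Omega$ has relative size greater than $1-\varepsilon$, and $|\bar\Omega|<|\Omega|$. By minimality $P$ is transitive on $\bar\Omega$. Since $N\le P$, it is transitive on $\Omega$. This is the final contradiction. \qed

\section{An exotic lattice}

We now prove Theorem~\ref{t:example}. We first build the space that will become $G/\Gamma$, as a disjoint union of compact homogeneous spaces of a metabelian group $R$. We then add transformations that connect the pieces.

\subsection{Lattices of small covolume in a metabelian group}

Let $A$ be the additive group of pairs $(x,y)\in\FF_2^\ZZ\times\FF_2^\ZZ$ with $x_i=0$ for $i\ll0$ and $y_i=0$ for $i\gg0$. We declare
$$U=\{(x,y)\mid x_i=0\text{ for }i<0,\ y_i=0\text{ for }i\ge0\},$$
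with its product topology, to be a compact open subgroup of Haar measure $1$. The vectors $e_i=(\delta_i,0)$ and $f_i=(0,\delta_i)$ span a countable dense subgroup $A_f$.

The shift $t\colon e_i\mapsto e_{i+1}$, $f_i\mapsto f_{i+1}$ is an automorphism of $A$ preserving Haar measure. Set
$$R=A\rtimes\langle t\rangle\qquad\text{and}\qquad\Delta=A_f\rtimes\langle t\rangle=\langle t,e_0,f_0\rangle .$$
Then $R$ is unimodular and $\Delta$ is dense in $R$. The group $R$ is the familiar lattice envelope of the lamplighter group; see \cite{CFK}.

For $k\ge1$, define $\sigma_k\colon\ZZ\to\ZZ$ by
$$\sigma_k(i)=\begin{cases}i+1&\text{if }i\equiv-1\pmod{5k},\\ i-k-1&\text{if }i\equiv0,1,\dots,k\pmod{5k},\\ i-k&\text{otherwise.}\end{cases}$$
This is a bijection: it permutes each block $\{-1,0,\dots,k\}+5kn$ cyclically and then subtracts $k$. Put
$$\Lambda_k=\langle e_i+f_{\sigma_k(i)}\mid i\in\ZZ\rangle\qquad\text{and}\qquad\Phi_k=\langle e_i+f_{i-k}\mid0\le i<k\rangle.$$
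Note that $t^{5k}$ normalizes $\Lambda_k$.

\begin{lem}\label{l:Lambda}
The group $\Lambda_k$ is a uniform lattice in $A$ of covolume $2^{-k}$, and
$$U\cap\Lambda_k=\Phi_{k+1},\qquad U\cap t^{-2k}\Lambda_kt^{2k}=\Phi_k.$$
\end{lem}

\begin{proof}
Each $e_i$ and each $f_i$ occurs in exactly one generator of $\Lambda_k$. Hence $\Lambda_k\cap t^jUt^{-j}$ is spanned by the generators with $\sigma_k(i)<j\le i$. Such an $i$ lies in $[j,j+k]$. On that interval, $\sigma_k(i)=i-k-1$ if $j=0$, and $\sigma_k(i)=i-k$ if $j=2k$. This gives the two formulas.

Likewise, the dimension of $A/(\Lambda_k+U)$ is the number of $i$ with $i<0\le\sigma_k(i)$. The only such index is $i=-1$. The covolume is therefore $2/|\Phi_{k+1}|=2^{-k}$.
\end{proof}

Let $Y_k=R/(\Lambda_k\rtimes\langle t^{5k}\rangle)$, with base point $p_k$, and put $q_k=t^{-2k}p_k$. The compact space $Y_k$ is the disjoint union of the $A$-orbits $Y_{k,j}=At^jp_k$, for $j\in\ZZ/5k\ZZ$. By Lemma~\ref{l:Lambda},
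\begin{equation}\label{e:stab}
\Stab_U(p_k)=\Phi_{k+1}=\Stab_U(q_{k+1}).
\end{equation}
Let also $Z_0$ and $Z_1$ be two copies of $\FF_2^\ZZ$, on which $t$ acts as the shift and $(x,y)\in A$ acts as the translation by $x+y$. The group $U$ is simply transitive on each of them. Let $y_0$ be the zero sequence in $Z_0$, and set
$$Y=Z_0\sqcup Z_1\sqcup Y_1\sqcup Y_2\sqcup\cdots.$$
This is a non-compact, locally compact $R$-space. Haar measure induces an $R$-invariant measure $m$ on $Y$, with $m(Qy)=\vol(Q)/|\Stab_Q(y)|$ for compact open $Q\le A$. Its total mass is
$$m(Y)=2+\sum_{k\ge1}5k\,2^{-k}<\infty.$$

\subsection{Connecting the pieces}

Let $Y_f$ be the union of the $\Delta$-orbits of the points $p_k$ and of the two zero sequences. It is countable and dense in $Y$. The stabilizers of these points in $R$ lie in $\Delta$. Hence, for $p\in Y_f$ and $\rho\in R$,
\begin{equation}\label{e:rational}
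\rho p\in Y_f\iff\rho\in\Delta.
\end{equation}

Let $\mathscr H$ be the group of homeomorphisms of $Y$ that preserve $Y_f$ and commute with some open subgroup of $A$. If $h\in\mathscr H$ commutes with the open subgroup $Q$, then $R=\Delta Q$ shows that every $R$-conjugate of $h$ is a $\Delta$-conjugate. Thus $R$ normalizes $\mathscr H$. The set $\supp(h)=\{y\mid hy\ne y\}$ is a union of $Q$-orbits, so it is open and closed. The elements of compact support form an $R$-invariant normal subgroup $E$ of $\mathscr H$.

Let $Q\le A$ be compact open, and let $p,q\in Y_f$ lie in distinct free $Q$-orbits. The \textbf{transposition} $\tau(p,q;Q)\in E$ exchanges $up$ and $uq$ for all $u\in Q$, and fixes all other points. It preserves $m$. For any open $Q'\le Q$, it is the product of the transpositions $\tau(up,uq;Q')$, where $u\in A_f$ runs through coset representatives of $Q/Q'$. We call this \textbf{refining}.

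\begin{lem}\label{l:transp}
Every $h\in E$ is a product of transpositions supported in $\supp(h)$.
\end{lem}

\begin{proof}
The support meets finitely many $A$-orbits, and $A$ has discrete stabilizers. So some compact open $Q\le A$ commutes with $h$ and acts freely on $\supp(h)$. Write $\supp(h)=\bigsqcup_{i=1}^nQs_i$ with $s_i\in Y_f$. After multiplying $h$ by transpositions $\tau(s_i,s_j;Q)$, we may assume that it preserves each $Qs_i$. By (\ref{e:rational}), it then acts on $Qs_i$ as some $u\in Q\cap A_f$.

If $u\ne0$, choose an open $Q'\le Q$ with $u\notin Q'$. The action of $u$ on $Qs_i$ is the product of the transpositions $\tau(ws_i,uws_i;Q')$, where $w\in A_f$ runs through representatives of $Q/(Q'+\langle u\rangle)$.
\end{proof}

In particular, $E$ is countable and preserves $m$. We now define the main transformation $g$. It exchanges
$$up_k\longleftrightarrow uq_{k+1}\qquad(u\in U,\ k\ge1)$$
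and fixes all other points. The orbits $Up_k\subset Y_{k,0}$ and $Uq_k\subset Y_{k,-2k}$ are pairwise disjoint. By (\ref{e:stab}), $g$ is thus a well-defined involution, which commutes with $U$ and preserves $m$. By (\ref{e:rational}), it lies in $\mathscr H$. For $\gamma\in\Delta$ write $g_\gamma=\gamma g\gamma^{-1}$, and set
$$D_1=\langle g_\gamma\mid\gamma\in\Delta\rangle,\qquad D=ED_1 .$$
The countable group $D$ is normalized by $R$ and preserves $m$.

\begin{lem}\label{l:locfin}
The group $D$ is locally finite.
\end{lem}

\begin{proof}
Let $J$ be generated by finitely many elements of $E$ together with the $g_\gamma$, for $\gamma$ in a finite set $I\subset\Delta$. Choose an open subgroup $Q\le\bigcap_{\gamma\in I}\gamma U\gamma^{-1}$ commuting with $J$. Choose $n$ such that $I\subset\bigcup_{|j|\le n}At^j$. The set
$$S_k=\bigcup_{\gamma\in I}(\gamma Up_k\cup\gamma Uq_{k+1})\subset Y_k\cup Y_{k+1}$$
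is a union of $Q$-orbits, whose number is bounded independently of $k$. Moreover
$$S_k\cap Y_k\subset\bigcup_{|j|\le n}Y_{k,j}\qquad\text{and}\qquad S_{k-1}\cap Y_k\subset\bigcup_{|j|\le n}Y_{k,j-2k}.$$
These two sets are disjoint for $k>n$. So for large $k$, the set $S_k$ avoids all the other $S_l$, as well as the supports of the chosen elements of $E$. It is then $J$-invariant.

The remaining points moved by $J$ lie in a compact set. Therefore the orbits of $J$ on the set $Q\backslash Y$ have bounded size. Since $J$ is finitely generated, the kernel $J_0$ of its action on $Q\backslash Y$ has finite index. An element of $J_0$ commutes with the abelian group $Q$, so it acts on each $Q$-orbit as an element of $Q$. Hence $J_0$ is abelian of exponent at most $2$. Being finitely generated, it is finite.
\end{proof}

Give $D$ the discrete topology. Each of its elements has an open centralizer in $R$, so the semi-direct product
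$$G=D\rtimes R$$
is a second countable, totally disconnected, locally compact group. It is amenable by Lemma~\ref{l:locfin}, and it acts continuously on $Y$, preserving $m$.

The action is transitive. Indeed $R$ is transitive on each piece, $g$ links $Y_k$ to $Y_{k+1}$, and transpositions link $Z_0$ and $Z_1$ to $Y_1$. Set
$$\Gamma=\Stab_G(y_0).$$
Since $U$-orbits are open, the orbit map $G/\Gamma\to Y$ is a homeomorphism. Since $\Gamma\cap U$ is trivial, $\Gamma$ is discrete. Thus \emph{$\Gamma$ is a non-uniform lattice in $G$}.

\subsection{Proof of Theorem~\ref{t:example}}

The main point left is the finite generation of $\Gamma$. The method is the one used for topological full groups by Matui \cite{Mat} and Nekrashevych \cite{Nek}.

For $a\in A_f$, let $d_a\in E$ act as $a$ on $Z_0$ and trivially elsewhere. The element $a^*=d_a^{-1}a\in G$ fixes $Z_0$ pointwise and acts as $a$ on the rest of $Y$. Let $\Gamma_0\le\Gamma$ be generated by the following finitely many elements:
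\begin{enumerate}[(a)]
\item $t$, $e_0^*$, $f_0^*$ and $g$;
\item the group $\Sym(\FF_2^3)$, acting on the coordinates $(x_0,x_1,x_2)$ of $Z_1$ and trivially outside $Z_1$;
\item the transposition exchanging each $x\in Z_0$ such that $x_0=1$ with its copy in $Z_1$;
\item one transposition $\tau(p,q;Q)$ with $Qp\subsetneq Z_1$ and $Qq\subset Y_1$.
\end{enumerate}
Call an open set $O\subset Y$ \textbf{full} if $\Gamma_0$ contains every element of $E$ supported in $O$. By Lemma~\ref{l:transp}, it suffices to check this for transpositions. Directed unions and $\Gamma_0$-translates of full sets are full.

\begin{lem}\label{l:gates}
The set $Z_1$ is full.
\end{lem}

\begin{proof}
This is a standard computation with reversible gates \cite{Tof,Bar}. After refining, a transposition supported in $Z_1$ becomes a product of elements of $\Sym(\FF_2^{[-n,n]})$ for some large $n$. Here this group acts on the coordinates in $[-n,n]$ and leaves the others unchanged. We show that it lies in $\Gamma_0$.

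Conjugating (b) by powers of $t$, we obtain all finitary permutations of the coordinates. Hence we obtain $\Sym(\FF_2^3)$ acting on any three coordinates. For distinct indices $j,i_1,\dots,i_s$, let $T(j;i_1,\dots,i_s)$ be the map that adds $x_{i_1}\cdots x_{i_s}$ to $x_j$. It lies in $\Gamma_0$ when $s\le2$. For $s\geq 3$ and any further index $l$, we have
$$T(j;i_1,\dots,i_s)=\big(T(l;i_1,\dots,i_{s-1})\,T(j;l,i_s)\big)^2 .$$
So all these maps lie in $\Gamma_0$, by induction.

When the indices exhaust $[-n,n]$, such a map exchanges the two ends of one edge of the cube $\FF_2^{[-n,n]}$. Conjugating by the maps with $s=0$ gives all edges. These generate the symmetric group, since the cube is connected.
\end{proof}

\begin{lem}\label{l:full}
The set $Y\setminus\{y_0\}$ is full.
\end{lem}

\begin{proof}
First, if two full sets $O_1$ and $O_2$ meet, then their union is full. Indeed, consider a transposition $\tau(p,q;Q)$ supported in the union. After refining, we may assume that each of $Qp$ and $Qq$ lies in one of the two sets, and that $O_1\cap O_2$ contains a third free orbit $Qs$ with $s\in Y_f$. Then
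$$\tau(p,q;Q)=\tau(p,s;Q)\,\tau(s,q;Q)\,\tau(p,s;Q)\in\Gamma_0.$$

By Lemma~\ref{l:gates}, there is thus a largest full set $O$ containing $Z_1$. Each generator $\gamma$ of $\Gamma_0$ maps some point of $Z_1$ into $Z_1$. Hence $O\cup\gamma^{\pm1}O$ is full, and so $O$ is $\Gamma_0$-invariant.

Using (c) and $t$, we see that $O$ contains $Z_0\setminus\{y_0\}$. The group $\langle t,e_0^*,f_0^*\rangle$ acts on $Y_k$ as $\Delta$ does, with all orbits dense. So $O$ contains $Y_k$ as soon as it meets it. By (d), $O$ meets $Y_1$. Applying $g$ repeatedly, we find that $O$ contains every $Y_k$.
\end{proof}

We can now show that $\Gamma=\Gamma_0$. Suppose $d\rho\in\Gamma$ with $d\in D$ and $\rho\in R$. Then $\rho y_0=d^{-1}y_0\in Y_f$, so $\rho\in\Delta$ by (\ref{e:rational}). Since $\Gamma_0$ projects onto $\Delta$, it suffices to prove that $\Gamma\cap D\le\Gamma_0$.

The group $D_1$ fixes $Z_0$ pointwise, so $\Gamma\cap D=(\Gamma\cap E)D_1$. We have $\Gamma\cap E\le\Gamma_0$ by Lemma~\ref{l:full}. For each $\gamma\in\Delta$, some element of $\langle t,e_0^*,f_0^*\rangle$ agrees with $\gamma$ outside $Z_0$, and this element conjugates $g$ to $g_\gamma$. So $D_1\le\Gamma_0$. Thus $\Gamma=\Gamma_0$ is finitely generated.

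The subgroup $\langle\Gamma,U\rangle$ is open and compactly generated. It has finite index in $G$, because its orbit through $y_0$ has positive measure and its translates partition $Y$. So $G$ is compactly generated. The lattice $\Gamma$ contains $t$ and lies in $(D\rtimes A_f)\rtimes\langle t\rangle$, so it is \{locally finite\}-by-$\ZZ$. Finally, $D\rtimes(\Lambda_1\rtimes\langle t^5\rangle)$ is a uniform lattice in $G$. \qed

\section{Auxiliary facts}\label{s:aux}

From now on, \textbf{t.d.l.c.} stands for totally disconnected and locally compact.

\subsection{Cofinite subgroups}

We use the following standard facts freely. Let $H$ be cofinite in a locally compact group $G$, and let $y_0$ be the base point of $G/H$.
\begin{itemize}
\item If $L$ is closed and $H\le L\le G$, then $H$ is cofinite in $L$ and $L$ is cofinite in $G$ \cite[Lemma~1.6]{Rag}.
\item If $O\le G$ is open, then $H\cap O$ is cofinite in $O$, and $O/(H\cap O)$ is homeomorphic to the open set $Oy_0$. If moreover $O$ contains a normal subgroup $A$ of $G$ with $HA$ dense, then $Oy_0=G/H$.
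\item An open cofinite subgroup has finite index.
\item A closed cocompact subgroup of a compactly generated group is compactly generated \cite{MS}.
\end{itemize}

\subsection{Composition factors of compact open subgroups}

A profinite group is \textbf{pro-$\CC_b$} if its continuous finite quotients lie in $\CC_b$. It is then pro-$\pi$. The following observation is well known; see for instance \cite{CRW}.

\begin{lem}\label{l:local}
Let $G$ be a compactly generated t.d.l.c.\ group and $U$ a compact open subgroup. There is a compact normal subgroup $K\le U$ of $G$ such that $U/K$ is pro-$\CC_b$ for some $b$.
\end{lem}

\begin{proof}
The set $G/U$ is the vertex set of a connected $G$-invariant graph of finite valency $d$. Let $K$ be the kernel of the action, and $U_n$ the pointwise stabilizer of the ball of radius $n$ about the base vertex. Then $U_0=U$ and $\bigcap_nU_n=K$. Each $U_n/U_{n+1}$ embeds in a direct power of $\Sym(d)$. So $b=\max(2,d!)$ works.
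\end{proof}

\subsection{Coprime affine actions}

\begin{lem}\label{l:coprime}
Let $r\notin\pi$ be a prime and $M$ a finite abelian $r$-group. Let a pro-$\pi$ group $K$ act continuously, by affine maps, on a principal homogeneous $M$-space $X$. Then $K$ has a fixed point. If some orbit contains more than half of $X$, the fixed point is unique.
\end{lem}

\begin{proof}
The barycenter of an orbit is a fixed point. Take it as the origin. Then $M=C_M(K)\oplus[M,K]$, and every orbit lies in a coset of $[M,K]$. The last hypothesis therefore forces $C_M(K)=0$.
\end{proof}

\subsection{Admissible subgroups}

Let $G$ be a t.d.l.c.\ group, $U$ a compact open subgroup and $A$ a closed abelian normal subgroup. Call $W\le A$ \textbf{admissible} if it is normalized by $U$, contains $A\cap U$, and $W/(A\cap U)$ is finitely generated. The compact group $U$ has finite orbits on the discrete group $A/(A\cap U)$. So $A$ is the directed union of its admissible subgroups.

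\begin{lem}\label{l:admissible}
Let $W$ be admissible. The open normal subgroups of $UW$ contained in $U$ form a basis of identity neighborhoods. If $H\le G$ is cofinite, then the orbit $UWy_0\subset G/H$ is compact.
\end{lem}

\begin{proof}
Let $U'$ be an open normal subgroup of $U$. The discrete group $W/(W\cap U')$ is finitely generated, so the kernel $C$ of the action of $U'$ on it is open. This kernel is normal in $U$, and $[W,C]\le W\cap U'\le C$. So $C$ is normal in $UW$.

The subgroup $C(H\cap UW)$ is open and cofinite in $UW$, hence of finite index. Thus $UWy_0$ is a finite union of $C$-orbits.
\end{proof}

\section{Solvable extensions and property (M)}\label{s:positive}

It remains to prove Theorem~\ref{t:relative}. Until \S\ref{s:end}, we fix a t.d.l.c.\ group $G$, a compact open pro-$\CC_b$ subgroup $U$, a closed abelian normal subgroup $A$, and a cofinite subgroup $H$. Let $m$ be the invariant probability measure on $G/H$, and $y_0$ the base point.

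\subsection{Recurrent elements}

Say that $a\in A$ is \textbf{$\pi$-recurrent} if for every identity neighborhood $U'$ in $G$ there is a $\pi$-number $n$ with $a^n\in U'H$. Let $B$ be the set of $\pi$-recurrent elements.

\begin{lem}\label{l:B}
The set $B$ is an open subgroup of $A$, and every element of $A/B$ has finite order coprime to the primes in $\pi$. If $HA$ is dense in $G$, then $B$ is normal in $G$.
\end{lem}

\begin{proof}
Fix an admissible $W$ and put $L=H\cap UW$. For an open normal subgroup $C\le U$ of $UW$, set $W_C=W\cap CH=W\cap CL$. This is a subgroup of finite index in $W$, and it is normal in $CL$. If $C'\le C$ is a second such subgroup, then
$$[W_C:W_{C'}]=[W_CC'L:C'L]$$
divides $[CL:C'L]$, which in turn divides $[C:C']$. So this index is a $\pi$-number.

By Lemma~\ref{l:admissible}, it follows that $a\in W$ is $\pi$-recurrent exactly when its image in the finite abelian group $W/W_C$ has order a $\pi$-number. Thus $B\cap W$ is a subgroup of $W$, whose index is finite and has no prime factor in $\pi$. As $U$ is pro-$\pi$, we also have $A\cap U\subset B$. This proves the first assertion.

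The definition shows that $H$ normalizes $B$. The normalizer of $B$ is closed and also contains $A$, whence the second assertion.
\end{proof}

\subsection{Small primes}

\begin{prop}\label{p:small}
If every element of $A$ is $\pi$-recurrent, then $UAy_0=UWy_0$ for some admissible $W$. In particular $UAy_0$ is compact.
\end{prop}

\begin{proof}
Let $\varepsilon$ be given by Proposition~\ref{p:gap}. The open sets $UWy_0$ form a directed family with union $UAy_0$. So we can choose an admissible $W$ with
$$m(UWy_0)>(1-\varepsilon)\,m(UAy_0).$$
Let $W'\ge W$ be admissible. It suffices to prove that $UW'y_0=UWy_0$.

Choose an open normal subgroup $C\le U$ of $UW'$. Let $\Xi$ be the finite set of $C$-orbits in $UW'y_0$, and put $\xi_0=Cy_0$. The group $UW'$ induces a transitive permutation group $F$ on $\Xi$. In particular, all members of $\Xi$ have the same measure.

Let $a\in W'$ and $\xi=uw\xi_0\in\Xi$, with $u\in U$ and $w\in W'$. Then
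$$a^n\xi=uw\,(u^{-1}au)^n\xi_0 .$$
Since $u^{-1}au$ is $\pi$-recurrent, this equals $\xi$ for some $\pi$-number $n$. Hence the image of $W'$ in $F$ is an abelian normal $\pi$-subgroup. The quotient of $F$ by it is a continuous quotient of $U$. Therefore $F\in\CC_b$.

Let $F_0$ be the image of $UW$ in $F$, and let $P=\Stab_F(\xi_0)$. We have
$$\frac{|PF_0|}{|F|}=\frac{|F_0P|}{|F|}=\frac{|F_0\xi_0|}{|\Xi|}=\frac{m(UWy_0)}{m(UW'y_0)}>1-\varepsilon.$$
So $P$ has an orbit of relative size greater than $1-\varepsilon$ on $F/F_0$. The image of $W'$ is transitive on $F/F_0$, and Proposition~\ref{p:gap} gives $PF_0=F$. Thus $F_0$ is transitive on $\Xi$, which means that $UWy_0=UW'y_0$.
\end{proof}

\subsection{Large primes}

\begin{prop}\label{p:large}
Assume that $G$ is compactly generated and that $HA$ is dense. Assume also that $A$ is discrete, and that its elements have finite order coprime to the primes in $\pi$. Then $H$ has finite index in $G$.
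\end{prop}

\begin{proof}
The group $H\cap A$ is normalized by $H$ and by $A$, hence by $G$. Dividing it out, we may assume that $H\cap A$ is trivial. We will prove that $A$ is then finite. This suffices, since $HA$ will be closed and dense.

The group $A\cap U$ is trivial, so the admissible subgroups are the finite $U$-invariant subgroups of $A$. For such a $W$, the compact group $H\cap UW$ embeds in $UW/W\cong U$. Consequently
\begin{equation}\label{e:propi}
H\cap UW\text{ is pro-}\pi .
\end{equation}
Write $A=\bigoplus_{r\notin\pi}A_r$ as the sum of its primary components. Each is normal in $G$.

\medskip\noindent\emph{Step 1: each $A_r$ is finite.}
Apply Proposition~\ref{p:small} to $A_r$, with $r$ in place of $b$. This is legitimate because $r>b$ and the elements of $A_r$ have $r$-power order. We obtain an admissible $W\le A_r$ with $UA_ry_0=UWy_0$. For every admissible $W'$ with $W\le W'\le A_r$, the group $H\cap UW'$ is then transitive on $UW'/UW$. The size $[W':W]$ of this set is a power of $r$. It is also a $\pi$-number, by (\ref{e:propi}). So $W'=W$, and $A_r=W$.

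\medskip\noindent\emph{Step 2: an affine action of $G$ for each $r$.}
Put $A^{r}=\bigoplus_{s\ne r}A_s$ and $H_r=\overline{HA^r}$. By Step 1 the subgroup $H_rA_r$ is closed, so it equals $G$. We claim that $H_r\cap A_r$ is trivial.

Let $a\in H_r\cap A_r$. The group $C=C_U(A_r)$ is open, so $Ca$ meets $HA^r$. Hence there is $h\in H$ of the form $h=caa'$, with $c\in C$ and $a'\in A^r$. The open subgroup $CA$ is the direct product of $A_r$ and $CA^r$, and its projection to $A_r$ maps $h$ to $a$. By (\ref{e:propi}), the closure of $\langle h\rangle$ is pro-$\pi$. So $a$ is trivial, as claimed.

Thus the normal subgroup $A_r$ is simply transitive on $X_r=G/H_r$, and $G$ acts on $X_r$ by affine maps. The subgroup $A^r$ acts trivially on $X_r$.

\medskip\noindent\emph{Step 3: almost all $A_r$ are trivial.}
Choose a finite set $S$ with $G=\langle U,S\rangle$, and put
$$U_0=U\cap\bigcap_{s\in S}sUs^{-1}.$$
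Let $\theta_r$ be the relative size of the $U_0$-orbit of the base point in $X_r$. For a finite set $\Sigma$ of primes outside $\pi$, consider the $G$-map $G/H\to\prod_{r\in\Sigma}X_r$. Since $A$ is transitive on the target, $m$ is pushed to the uniform measure. Therefore
$$\prod_{r\in\Sigma}\theta_r\ge m(U_0y_0)>0.$$
The lower bound is independent of $\Sigma$. So $\theta_r>1/2$ for all but finitely many $r$.

Fix such an $r$. By Lemma~\ref{l:coprime}, $U$ fixes some $z\in X_r$, and $z$ is the only fixed point of $U_0$. For $s\in S$, the point $sz$ is fixed by $sUs^{-1}$, which contains $U_0$. So $sz=z$. Hence $G$ fixes $z$. As $G$ is transitive on $X_r$, the group $A_r$ is trivial.

By Steps 1 and 3, $A$ is finite.
\end{proof}

\subsection{Proof of Theorem~\ref{t:relative}}\label{s:end}

We first treat an abelian normal subgroup.

\begin{prop}\label{p:abelian}
Let $G$ be a compactly generated locally compact group with $G^\circ$ amenable. Let $A$ be a closed abelian normal subgroup, and $H$ a cofinite subgroup with $HA$ dense. Then $H$ is cocompact.
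\end{prop}

\begin{proof}
Suppose first that $G$ is totally disconnected. If $K$ is a compact normal subgroup, then $HK$ is closed, and it is cocompact if and only if $H$ is. By Lemma~\ref{l:local}, we may therefore assume that $G$ has a compact open pro-$\CC_b$ subgroup $U$.

Let $B$ be the normal subgroup of Lemma~\ref{l:B}, and put $H_1=\overline{HB}$. Proposition~\ref{p:large} applies to $G/B$, $A/B$ and $H_1/B$. It shows that $H_1$ has finite index in $G$, and so is open. Next, Proposition~\ref{p:small} applies to $B$ and the compact open subgroup $U_1=U\cap H_1$. It shows that $U_1By_0$ is compact. Since $HB$ is dense in $H_1$, this orbit is $H_1/H$. Hence $H$ is cocompact in $G$.

In general, apply the preceding case to $G/G^\circ$ and the closures of the images of $A$ and $H$. We find that $\overline{HG^\circ}$ is cocompact in $G$. Let $U\le G$ be the preimage of a compact open subgroup of $G/G^\circ$. Put $O=UA$ and $L=H\cap O$. The open subgroup $O$ is amenable, it has identity component $G^\circ$, and $G=OH$. Moreover $\overline{LG^\circ}=O\cap\overline{HG^\circ}$, so $\overline{LG^\circ}$ is cocompact in $O$. By Theorem~\ref{t:BQ}, $L$ is cocompact in $\overline{LG^\circ}$. Thus $G/H\cong O/L$ is compact.
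\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:relative} and~\ref{t:solvable}]
If $H$ is cocompact, then so is $\overline{HN}$. For the converse we use induction on the derived length of $N$, the case of trivial $N$ being clear. Amenability of the identity component passes to closed subgroups and to quotients.

Let $A$ be the closure of the last non-trivial derived subgroup of $N$. It is abelian and normal in $G$. The induction hypothesis, applied to $G/A$ and $N/A$, shows that $\overline{HA}$ is cocompact in $G$. In particular $\overline{HA}$ is compactly generated. By Proposition~\ref{p:abelian}, $H$ is cocompact in $\overline{HA}$, and hence in $G$.

If $G/N$ has (M), then $\overline{HN}$ is cocompact for every cofinite $H$, so $G$ has (M). Taking $N=G$ gives Theorem~\ref{t:solvable}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:series}]
The hypotheses imply that $G^\circ$ is amenable. We use induction on $n$. The case $n=0$ is trivial for discrete groups, and is \cite[Theorem~1.7]{BCGM} otherwise. For $n\ge1$, the group $G/N_1$ has (M) by induction. If $N_1$ is abelian, then $G$ has (M) by Theorem~\ref{t:relative}. If $N_1$ is compact, then for every cofinite $H$ the subgroup $HN_1$ is closed and cocompact, so $H$ is cocompact too.
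\end{proof}

\end{document}
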